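# Optimal Sample Complexity of Robust LQG Control for Output Feedback Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much Linear Quadratic Gaussian (LQG) performance must be lost when a partially observed plant is known only up to an error $\epsilon$. For open-loop stable plants and small $\epsilon$, Zheng, Furieri, Kamgarpour and Li gave a robust controller that loses $\mathcal O(\epsilon)$. We give a robust controller that loses $\mathcal O(\epsilon^2)$, for stable and unstable plants, and for every $\epsilon$ below the optimal robust stability margin. Up to half of this margin, the guarantee is optimal within an absolute constant on the $\nu$-gap ball around every nominal model. The quadratic upper bound extends to general noise covariances. We deduce an end-to-end $\tilde{\mathcal O}(1/N)$ guarantee from one trajectory of length $N$. For plants with $m$ inputs, $p$ outputs, gain at most one and impulse response of length $T$, we show that the minimax excess cost is of exact order $Tmp/N$.

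## 1 Introduction

A controller designed from data has to stabilize every plant that the data leave plausible, and it should be nearly optimal for the true one. Linear quadratic control is the standard setting in which to ask whether these two demands conflict.

For the partially observed problem, the known guarantees suggest that they do. Zheng et al. (2020), following the state feedback analysis of Dean et al. (2020), designed a robustly stabilizing controller whose suboptimality is linear in the $\mathcal H_\infty$ model error. They assume that the plant is stable and that the error is small compared with the stability margin of the unknown optimal controller. Zhang et al. (2021) treated unstable plants, again with an end-to-end rate of about $N^{-1/2}$. Certainty equivalence has quadratic suboptimality (Mania et al., 2019), and for a fixed parametric model it is asymptotically optimal (Lee et al., 2026). These faster rates hold only below a problem-dependent error level and come with no robust stability certificate. Appendix A discusses further related work.

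In this paper we show that the fast rate is available throughout the range in which robust stabilization is possible, and we identify its coefficient. The main points are the following.

- We give a convex synthesis procedure whose only inputs are the model and the error level. Its excess cost is quadratic in the error. The bound involves neither the order of the plant nor the stability margin of the LQG controller.
- We prove a matching lower bound around every model. The coefficient of $\epsilon^2$ is a fourth moment of the optimal closed-loop response.
- We find the minimax sample complexity for finite impulse response (FIR) plants, with no logarithmic gap in the rate.

Section 2 states the problem. Section 3 presents the controller and the suboptimality bounds, Section 4 treats sample complexity, and Section 5 concludes. All proofs are in the appendices.

*Notation.* Transfer matrices are real rational and are viewed as functions on the unit circle. We write $F^*$ for the pointwise adjoint and $\int$ for the normalized integral over the circle. The spaces $\mathcal{RL}_\infty$ and $\mathcal{RH}_\infty$ consist of the bounded and the stable transfer matrices. A *unit* is an invertible element of $\mathcal{RH}_\infty$. For $F=\sum_kF_kz^{-k}$, the causal part $[F]_+$ collects the terms with $k\ge0$, and $[F]_-=F-[F]_+$ is the strictly anticausal part.

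For a matrix $M$, the singular values are $s_1(M)\ge s_2(M)\ge\cdots$, the spectral norm is $\|M\|$, and the Schatten $q$-norm is $|M|_q$. We put $\|F\|_q=(\int|F|_q^q)^{1/q}$ and $\|F\|_\infty=\sup_{|z|=1}\|F(z)\|$, and $\langle\cdot,\cdot\rangle$ is the inner product of $\|\cdot\|_2$. The letters $c,C$ denote positive absolute constants that may change from line to line.

## 2 Problem statement and our contributions

### 2.1 LQG formulation

We use the model and normalization of Zheng et al. (2020):

$$x_{t+1}=A_\star x_t+B_\star u_t,\qquad y_t=C_\star x_t+v_t,\qquad u_t=\bar u_t+w_t. \tag{1}$$

Here $u_t\in\mathbb R^m$, $y_t\in\mathbb R^p$, the command $\bar u_t$ depends on $y_0,\dots,y_t$, and $v,w$ are independent standard Gaussian white noises. The system is stabilizable and detectable, but need not be stable. The cost is the long-run average of $\mathbb E(\|y_t\|^2+\|u_t\|^2)$. We put $r=\min(m,p)$.

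A *plant* is a strictly proper $p\times m$ transfer matrix, such as $G_\star=C_\star(zI-A_\star)^{-1}B_\star$. If a proper controller $\bar u=Ky$ internally stabilizes a plant $G$, its cost is $J(G,K)^2$, where

$$J(G,K)=\left\|\begin{bmatrix}Y&W\\U&Z\end{bmatrix}\right\|_2,\qquad \begin{bmatrix}Y&W\\U&Z\end{bmatrix}=\begin{bmatrix}(I-GK)^{-1}&(I-GK)^{-1}G\\K(I-GK)^{-1}&(I-KG)^{-1}\end{bmatrix}.$$

Otherwise $J(G,K)=\infty$. The optimal value and the *excess cost* are

$$J_\star(G)=\min_KJ(G,K),\qquad \mathcal E(G,K)=J(G,K)^2-J_\star(G)^2.$$

### 2.2 LQG for unknown dynamics

Every plant has normalized coprime factorizations $G=\Theta_y\Theta_u^{-1}=-P_y^{-1}P_u$. With $\Theta=\begin{bmatrix}\Theta_y\\ \Theta_u\end{bmatrix}$ and $P=\begin{bmatrix}P_y&P_u\end{bmatrix}$, the matrix $\begin{bmatrix}P^*&\Theta\end{bmatrix}$ is unitary on the circle. The chordal distance between a plant $G$ and a model $\hat G$ is the function

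$$d(z)=\|\hat P(z)\Theta(z)\|=\|P(z)\hat\Theta(z)\|.$$

The $\nu$-gap $\delta_\nu(G,\hat G)$ equals $\max d$ if $\det(\hat\Theta^*\Theta)$ has no zero on the circle and has winding number zero. Otherwise it equals $1$. It is a metric (Vinnicombe, 1993). For stable plants, $\delta_\nu(G,\hat G)\le\|G-\hat G\|_\infty$, so guarantees for $\nu$-gap errors apply to additive errors too.

Let $\mathcal B(\hat G,\epsilon)$ be the set of plants $G$ with $\delta_\nu(G,\hat G)\le\epsilon$. The best guarantee that any synthesis procedure can offer is

$$\mathcal R(\hat G,\epsilon)=\inf_K\ \sup_{G\in\mathcal B(\hat G,\epsilon)}\mathcal E(G,K).$$

Two quantities govern it. Let $K_G$ be the LQG controller of $G$, and define

$$\Pi(G,K)=\begin{bmatrix}Y&-W\\U&I-Z\end{bmatrix},$$

$$b(G)=\sup_{K\text{ stabilizing}}\frac1{\|\Pi(G,K)\|_\infty},\qquad \mu(G)=\int\sum_{i=1}^p\big(s_i(\Pi(G,K_G))^2-1\big)^2 .$$

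The number $b(G)\in(0,1]$ is the optimal robust stability margin of Glover and McFarlane (1989). If $G$ is stable, the choice $K=0$ shows that $b(G)\ge(1+\|G\|_\infty^2)^{-1/2}$.

### 2.3 Our contributions

Let $U_\star$ be the response $U$ of the optimal loop. Theorem 3.3 of Zheng et al. (2020) assumes a stable plant and $\|G_\star-\hat G\|_\infty<\epsilon<1/(5\|U_\star\|_\infty)$. It bounds the relative excess cost by $20\epsilon\|U_\star\|_\infty$ plus further terms of order $\epsilon$. In the same setting, and for every $\epsilon>0$, we obtain (Corollary 3.2)

$$\frac{\mathcal E(G_\star,K)}{J_\star(G_\star)^2}\le C\,(1+\|G_\star\|_\infty^2)\,\epsilon^2 .$$

This follows from Theorem 3.1, which covers all plants and all $\epsilon<b(\hat G)$. In particular, up to absolute constants,

$$\mathcal R(\hat G,\epsilon)\asymp\epsilon^2\mu(\hat G)+r\epsilon^6\qquad\text{for every }\hat G\text{ and every }\epsilon\le b(\hat G)/2 .$$

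For FIR plants of length $T$ and gain at most one, the end-to-end relative gap $\mathcal O(T/\sqrt N)$ of Zheng et al. becomes $\mathcal O(Tr/N)$, and this cannot be improved (Theorem 4.2).

## 3 Robust controller synthesis

We first express cost and robustness through one parameter. We then bound the effect of model error, define the controller, and state the guarantees.

### 3.1 An equivalent reformulation

The following form of the Youla parameterization is classical.

**Proposition 3.1.** *A controller $K$ stabilizes $G$ if and only if $K=\Phi_u\Phi_y^{-1}$ for some $\Phi=\begin{bmatrix}\Phi_y\\ \Phi_u\end{bmatrix}\in\mathcal{RH}_\infty$ with $P\Phi=I$. There is a strictly anticausal $m\times p$ matrix $R\in\mathcal{RL}_\infty$ such that $K\mapsto X=\Theta^*\Phi$ is a bijection from the stabilizing controllers onto $R+\mathcal{RH}_\infty$. If $X=R+Q$, then*

$$J(G,K)^2=m+p+\|X\|_2^2,\qquad \mathcal E(G,K)=\|Q\|_2^2,\qquad \|\Pi(G,K)\|_\infty^2=1+\|X\|_\infty^2 .$$

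*Moreover, $\mu(G)=\|R\|_4^4$.*

### 3.2 Upper bound on the excess cost

For a matrix $M$ and a nonincreasing nonnegative vector $\sigma$, write $M\prec\sigma$ if $\sum_{i\le k}s_i(M)\le\sum_{i\le k}\sigma_i$ for all $k$. Vectors are padded with zeros when needed.

**Proposition 3.2.** *Let $K$ stabilize $\hat G$, with parameter $X$. Let $\sigma$ be a continuous $\mathbb R^r$-valued function on the circle such that, at every frequency, $X\prec\sigma$ and $\theta_i:=\epsilon\sqrt{1+\sigma_i^2}<1$. Then $K$ stabilizes every $G\in\mathcal B(\hat G,\epsilon)$, and*

$$\sqrt{\mathcal E(G,K)}\le4\sqrt{\mathcal E(\hat G,K)}+5\left(\int\sum_{i=1}^r\frac{d^2(d+\sigma_i)^4}{(1-\theta_i)^2}\right)^{1/2}, \tag{2}$$

$$\|\Pi(G,K)\|_q\le\frac{\|\Pi(\hat G,K)\|_q}{1-\epsilon\|\Pi(\hat G,K)\|_\infty}\qquad(q=2,\infty). \tag{3}$$

Inequality (3) is the usual small-gain estimate of the cost, and it loses a term of order $\epsilon$. Inequality (2) avoids this loss by estimating the excess cost directly.

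### 3.3 Convex formulation

For $\kappa>1/b(\hat G)$, consider the following convex program in the input-output parameterization of Furieri et al. (2019):

$$\begin{aligned}\min_{Y,W,U,Z\in\mathcal{RH}_\infty}\ &\left\|\begin{bmatrix}Y&W\\U&Z\end{bmatrix}\right\|_2^2-J_\star(\hat G)^2\\ \text{subject to}\ \ &\begin{bmatrix}I&-\hat G\end{bmatrix}\begin{bmatrix}Y&W\\U&Z\end{bmatrix}=\begin{bmatrix}I&0\end{bmatrix},\quad \begin{bmatrix}Y&W\\U&Z\end{bmatrix}\begin{bmatrix}-\hat G\\I\end{bmatrix}=\begin{bmatrix}0\\I\end{bmatrix},\\ &\left\|\begin{bmatrix}Y&-W\\U&I-Z\end{bmatrix}\right\|_\infty\le\kappa .\end{aligned}\tag{4}$$

The affine constraints describe exactly the responses of the controllers $K=UY^{-1}$ that stabilize $\hat G$. So (4) minimizes $\|Q\|_2^2$ subject to $1+\|R+Q\|_\infty^2\le\kappa^2$.

By a *solution* we mean a feasible point whose objective is at most twice the infimum. One always exists. Indeed, if the infimum is zero, then an almost everywhere convergent minimizing subsequence shows that $Q=0$ is feasible.

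**Proposition 3.3.** *With $b=b(\hat G)$, program (4) has a feasible point with objective at most $\mu(\hat G)/(\kappa^2-b^{-2})$. Also, $\mu(\hat G)\le2(b^{-2}-1)(J_\star(\hat G)^2-m-p)$.*

**The controller $K_\epsilon$.** Let $\eta=\epsilon/b(\hat G)<1$.

1. If $\eta\le1/2$, take a solution of (4) with $\kappa=3/(4\epsilon)$.
2. If $\eta>1/2$, let $n$ be the least integer with $3^n\ge8/(1-\eta)$. For $j=0,\dots,n$, take a solution of (4) with $\kappa_j=(\eta+4^{-j})/\epsilon$. Average these responses with weights $a_j=2\cdot3^j/(3^{n+1}-1)$.

In both cases the resulting responses satisfy the affine constraints, and we set $K_\epsilon=UY^{-1}$. The averaging keeps the loop away from the stability limit at most frequencies. It gives the sharp exponent in the next theorem.

### 3.4 Sub-optimality guarantee

**Theorem 3.1.** *Let $\hat G$ be any plant, let $b=b(\hat G)$ and $\mu=\mu(\hat G)$, and let $0<\epsilon<1$.*

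*(a) If $\epsilon<b$, then $K_\epsilon$ stabilizes every $G\in\mathcal B(\hat G,\epsilon)$, and*

$$\mathcal E(G,K_\epsilon)\le C\,\frac{\epsilon^2\mu+r\epsilon^6}{(1-\epsilon/b)^2}.$$

*In particular, $\mathcal E(G,K_\epsilon)\le C\left(\frac{\epsilon}{b-\epsilon}\right)^2J_\star(\hat G)^2$.*

*(b) We have $\mathcal R(\hat G,\epsilon)\ge c\,(\epsilon^2\mu+r\epsilon^6)$. If $\epsilon>b$, then $\mathcal R(\hat G,\epsilon)=\infty$.*

*(c) The power of $1-\epsilon/b$ in (a) is optimal. For $\hat G=z^{-1}$ and $b/2\le\epsilon<b$, we have $\mathcal R(\hat G,\epsilon)\ge c\,(1-\epsilon/b)^{-2}$.*

The guarantee can also be stated in terms of the true plant alone.

**Corollary 3.1.** *If $\delta_\nu(G_\star,\hat G)\le\epsilon\le b(G_\star)/3$, then $\epsilon\le b(\hat G)/2$ and*

$$\frac{\mathcal E(G_\star,K_\epsilon)}{J_\star(G_\star)^2}\le C\,\frac{\epsilon^2}{b(G_\star)^2}.$$

For stable plants with additive error, no restriction on $\epsilon$ is needed.

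**Corollary 3.2.** *Let $\hat G$ be a stable plant and let $\epsilon>0$. There is a controller $K$, constructed from $\hat G$ and $\epsilon$, that stabilizes every stable plant $G_\star$ with $\|G_\star-\hat G\|_\infty\le\epsilon$ and satisfies*

$$\frac{\mathcal E(G_\star,K)}{J_\star(G_\star)^2}\le C\,(1+\|G_\star\|_\infty^2)\,\epsilon^2 .$$

*Conversely, if $\epsilon\le1$, the worst-case excess cost of any controller over these plants is at least $c\,\epsilon^2\mu(\hat G)/(1+\|\hat G\|_\infty^2)^2$. Here $\mu(\hat G)>0$ unless $\hat G=0$.*

If a stable estimate is not strictly proper, deleting its feedthrough term at most doubles its $\mathcal H_\infty$ error.

**Remark 3.1 (Optimality and robustness).** Zheng et al. (2020) suggested that a slower rate may be the price of robust stability in LQG control. Theorem 3.1 shows that there is no such price in the rate. The margin that enters is the best one achievable for the plant. The margin of the LQG controller itself, which has no universal lower bound (Doyle, 1978), plays no role.

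### 3.5 General noise covariances

Zheng et al. (2020) left open the case of process noise with an arbitrary covariance. Consider a stabilizable and detectable system $x_{t+1}=A_\star x_t+B_\star u_t+w_t$, $y_t=C_\star x_t+v_t$, with $u=Ky$ and the same cost. Positive definite cost weights can be absorbed by rescaling $y$ and $u$.

We allow any covariances for which the steady-state Kalman predictor, with gain $L$, is stable and has innovation covariance $\Sigma\succ0$. The whitening filter

$$P=\Sigma^{-1/2}\Big(\begin{bmatrix}I&0\end{bmatrix}-C_\star(zI-A_\star+LC_\star)^{-1}\begin{bmatrix}L&B_\star\end{bmatrix}\Big) \tag{5}$$

maps $(y,u)$ to standard white noise. It is a left coprime representation of the plant, in general not normalized. The stabilizing controllers again correspond to the solutions $\Phi\in\mathcal{RH}_\infty$ of $P\Phi=I$, and the cost is $\|\Phi\|_2^2$. Define $J_\star(P)$ and $\mathcal E(P,K)$ accordingly, and let $b(P)=\sup_\Phi\|\Phi\|_\infty^{-1}$.

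**Theorem 3.2.** *Let $\hat P$ have the form (5), and let $0<\epsilon<b=b(\hat P)$. There is a controller $K$, constructed from $\hat P$ and $\epsilon$, that stabilizes every system with $\|P-\hat P\|_\infty\le\epsilon$ and satisfies*

$$\mathcal E(P,K)\le C\left(\frac{\epsilon}{b-\epsilon}\right)^2J_\star(\hat P)^2 .$$

## 4 Sample complexity

We return to (1), started at rest. Suppose that a stabilizing controller $K_0$ is available. Let $\Psi_0=\begin{bmatrix}\Psi_{0,y}&\Psi_{0,u}\end{bmatrix}$ be a normalized left coprime representation of it, so that $K_0=-\Psi_{0,u}^{-1}\Psi_{0,y}$. For $N$ steps, apply the feedback law

$$\Psi_0\,o=\xi,\qquad o_t=\begin{bmatrix}y_t\\ \bar u_t\end{bmatrix},$$

where $\xi$ is a known standard Gaussian white probing signal. For a stable plant we may take $K_0=0$. Then $\bar u=\xi$, which is the experiment of Zheng et al. (2020).

Let $F=\sum_{k\ge0}F_kz^{-k}$ be the stable map from $\xi$ to $o$. Its first coefficient $F_0=\begin{bmatrix}0\\ \Psi_{0,u}(\infty)^{-1}\end{bmatrix}$ is known. We estimate the others by correlation:

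$$\hat F_k=\frac1{N-T}\sum_{t=0}^{N-T-1}o_{t+k}\xi_t^{\mathsf T},\qquad \hat F=\begin{bmatrix}\hat F_y\\ \hat F_u\end{bmatrix}=F_0+\sum_{k=1}^T\hat F_kz^{-k},\qquad \hat G=\hat F_y\hat F_u^{-1}.$$

**Theorem 4.1.** *Let $\kappa_0\ge\|\Pi(G_\star,K_0)\|_\infty$, $\tau\ge\|\sum_{k>T}F_kz^{-k}\|_\infty$, $b_\star=b(G_\star)$ and $0<\delta\le1/2$. For a sufficiently large absolute constant $C_0$, put*

$$\epsilon=C_0\kappa_0\sqrt{\frac{T(m+p+\log(T/\delta))}N}+\tau ,$$

*and suppose that $\epsilon\le b_\star/20$. With probability at least $1-\delta$, the controller $K_\epsilon$ built from $\hat G$ stabilizes $G_\star$, its relative excess cost is at most $C\epsilon^2/b_\star^2$, and*

$$\mathcal E(G_\star,K_\epsilon)\le\frac{Cr}{b_\star^4}\left(\frac{\kappa_0^2\,T(m+p+\log(1/\delta))}N+\tau^2+\frac{\epsilon^6}{b_\star^4}\right). \tag{6}$$

The tail of $F$ decays geometrically. Taking $T$ to be a suitable plant-dependent multiple of $\log N$ therefore gives excess cost $\tilde{\mathcal O}(1/N)$.

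We now show that the dependence on $T$, $m$, $p$ and $N$ is optimal. Let $\mathcal F_T$ be the set of plants $G=\sum_{k=1}^TG_kz^{-k}$ with $\|G\|_\infty\le1$. A *learner* runs (1) from rest for $N$ steps and returns a controller. Its commands may be adaptive and random, subject to $\mathbb E\sum_{t<N}\|\bar u_t\|^2\le mN$ for every plant in $\mathcal F_T$.

**Theorem 4.2.** *Let $T\ge2$.*

*(a) If $N\ge CT(m+p+\log^2T)$, the learner above with $K_0=0$ achieves $\mathcal E(G,K)\le C\,Tmp/N$ with probability at least $0.9$, for every $G\in\mathcal F_T$.*

*(b) If $N\ge CT(m+p)$, then for every learner there is a $G\in\mathcal F_T$ such that $\mathcal E(G,K)\ge c\,Tmp/N$ with probability at least $1/2$.*

## 5 Conclusion and future work

Robust LQG synthesis can achieve an excess cost that is quadratic in the model error, up to the limit of robust stabilizability. Below half of that limit we have found the optimal excess cost for every model, up to absolute constants that we have not tried to optimize.

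Three questions remain open. As $\epsilon$ approaches $b$, the factor $(1-\epsilon/b)^{-2}$ is sharp in the worst case, but we do not know the exact order for each individual model. We do not claim that the powers of $b_\star$ and $\kappa_0$ in (6) are optimal. Finally, Theorem 3.2 has yet to be combined with a sharp estimator of the whitening filter.

---

# Appendix

Appendix A reviews related work, and Appendix B collects preliminaries. Appendices C and D prove Propositions 3.2 and 3.3. Appendix E proves the results of Sections 3.4 and 3.5. Appendices F and G prove the upper and lower sample complexity bounds.

## A Related work

**Learning linear quadratic controllers.** The robust designs of Dean et al. (2020), Zheng et al. (2020) and Furieri et al. (2021) have guarantees that are linear in the model error. Quadratic sensitivity is known for certainty equivalence under small state-space errors (Mania et al., 2019), and it underlies regret bounds of Simchowitz et al. (2020). Fujinami et al. (2025) compare certainty equivalence, domain randomization and robust control under state feedback. Lee et al. (2026) prove an asymptotically tight $1/N$ lower bound for parametric LQG models, valid after an instance-dependent burn-in.

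The exponent two is therefore not new in itself. Our contribution is to attain it with robust stability, for unstructured errors of any order, over the full range, and with the optimal coefficient. In addition, the rate and burn-in of Theorem 4.2 involve only absolute constants.

**Robust control and interpolation.** The reduction of robust stabilization to a Nehari problem is due to Glover and McFarlane (1989). The stability assertion in Proposition 3.2 and the threshold $\epsilon=b$ belong to the theory of Vinnicombe (1993). We include proofs because our balls contain only strictly proper plants.

Lemma D.2 is a fourth-moment form of the simultaneous $\mathcal H_2/\mathcal H_\infty$ approximation theorem of Kaftal et al. (1992). It is proved with the central interpolant, following Foias and Frazho (1992). Lemma D.1 uses the classical doubling argument of M. Riesz and Cotlar.

**Identification.** Estimating coprime factors in closed loop goes back to Hansen et al. (1989), and Zhang et al. (2021) used this approach for LQG. Finite-sample FIR bounds appear in Tu et al. (2017) and Oymak and Ozay (2019). The concentration argument in Appendix F is of the same standard kind.

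## B Preliminaries

### B.1 Inequalities

The inequalities of Ky Fan and Horn (see Bhatia, 1997) give the following rules. If $M\prec\sigma$ and $M'\prec\sigma'$, then

$$M+M'\prec\sigma+\sigma',\qquad MM'\prec(\sigma_i\sigma_i')_i,\qquad |M|_2^2\le\sum_i\sigma_i^2. \tag{7}$$

If $H$ is a matrix polynomial in $z^{-1}$ of degree at most $T$, Bernstein's inequality bounds its derivative along the circle by $T\|H\|_\infty$. Hence

$$\|H\|_\infty\le2\max\{\|H(z)\|:z^{7T}=1\}. \tag{8}$$

### B.2 Proof of Proposition 3.1

We use the standard coprime stability test (Zhou et al., 1996, Chapter 5). Represent one of the plant and the controller as the kernel of a right invertible matrix over $\mathcal{RH}_\infty$, and the other as the range of a left invertible one. The loop is internally stable if and only if the product of these two matrices is a unit. Normalizing this unit to $I$ gives the first assertion, and shows that $K$ determines $\Phi$.

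Given one solution $\Phi$ of $P\Phi=I$, the others are $\Phi+\Theta Q$ with $Q\in\mathcal{RH}_\infty$. So $X$ ranges over $R+\mathcal{RH}_\infty$, where $R=[\Theta^*\Phi]_-$. Since $\begin{bmatrix}P^*&\Theta\end{bmatrix}$ is unitary,

$$\Phi=P^*+\Theta X,\qquad \Phi^*\Phi=I+X^*X.$$

Direct substitution gives $\Pi=\Phi P$, so $\Pi$ and $\Phi$ have the same nonzero singular values. Since $Z-I$ is strictly proper, $J^2=m+\|\Pi\|_2^2$. The remaining assertions follow. ∎

We also use the matrix $\Psi=\Theta^*-XP$. It satisfies

$$\Phi P+\Theta\Psi=I,\qquad\Psi\Theta=I,\qquad\Psi\Phi=0,\qquad\Psi P^*=-X,\qquad\|\Psi\|_\infty=\|\Phi\|_\infty. \tag{9}$$

The first identity and the left invertibility of $\Theta$ show that $\Psi\in\mathcal{RH}_\infty$. Thus $\Psi$ is a left coprime representation of $K$.

### B.3 Perturbations of the graph

**Lemma B.1.** *Let $\Delta\in\mathcal{RH}_\infty$ be strictly proper with $\|\Delta\|_\infty<1$, and suppose that $\hat\Theta+\Delta$ is left invertible over $\mathcal{RH}_\infty$. Then $\hat\Theta+\Delta=\Theta V$, where $\Theta$ is the normalized representation of a plant $G$ and $V$ is a unit. The singular values of $V$ lie within $\|\Delta\|_\infty$ of $1$. Moreover,*

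$$\delta_\nu(G,\hat G)=\max d,\qquad d(z)\le\|\Delta(z)\|,\qquad\hat P\Theta=\hat P\Delta V^{-1}.$$

*Proof.* Take $V$ to be a spectral factor of $(\hat\Theta+\Delta)^*(\hat\Theta+\Delta)$. The plant is strictly proper because $\Delta(\infty)=0$. Since $\hat\Theta^*\Theta V=I+\hat\Theta^*\Delta$, the winding number condition holds. Finally, $P\hat\Theta=-P\Delta$ and $\hat P\Theta V=\hat P\Delta$. ∎

For stable plants, take $\Delta$ with upper block $(G-\hat G)\hat\Theta_u$ and lower block zero. This gives $\delta_\nu(G,\hat G)\le\|G-\hat G\|_\infty$.

## C Proof of Proposition 3.2

Let $\Phi$, $\Psi$ and $X=R+Q$ belong to the pair $(\hat G,K)$. Let $P,\Theta$ belong to $G$. Put

$$D=\hat P\Theta,\qquad D'=P\hat\Theta,\qquad E=P\hat P^*,$$

$$A=P\Phi=E+D'X,\qquad B=\Psi\Theta=\hat\Theta^*\Theta-XD .$$

The matrices $A$, $B$ and $D$ are stable. Moreover $D$ is strictly proper, because both plants are. Pointwise we have $\|D\|=\|D'\|=d\le\epsilon$, $EE^*+D'D'^*=I$, and $\|A\|,\|B\|\le2$.

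*Stability.* The smallest singular value of $\hat\Theta^*\Theta$ is at least $\sqrt{1-\epsilon^2}$. This exceeds $\epsilon\sigma_1\ge\|XD\|$. Hence $\det B$ has no zero on the circle and has winding number zero, so $B$ is a unit. Therefore $K$ stabilizes $G$, and $A$ is a unit too. The parameters of the pair $(G,K)$ are $\Phi_G=\Phi A^{-1}$ and $X_G=\Theta^*\Phi A^{-1}$.

Apply (7) to the series $A^{-1}=\sum_{k\ge0}(-E^{-1}D'X)^kE^{-1}$. With $\sigma_i=0$ for $r<i\le p$, we obtain

$$A^{-1}\prec\left(\frac1{\sqrt{1-\epsilon^2}-\epsilon\sigma_i}\right)_{i\le p},\qquad \sqrt{1-\epsilon^2}-\epsilon\sigma_i=\frac{1-\theta_i^2}{\sqrt{1-\epsilon^2}+\epsilon\sigma_i}\ge1-\theta_i. \tag{10}$$

Taking $\sigma=s(X)$ and $i=1$ proves (3).

*Excess cost.* By (9), $\Theta=\Phi D+\hat\Theta B$. Hence $\Theta^*\Phi=D^*(I+X^*X)+B^*X$, and

$$X_GAA^*=\Theta^*\Phi A^*=\big(D^*A^*+B^*RA^*\big)+B^*QA^*+D^*X^*XA^* .$$

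The term in parentheses is strictly anticausal. It follows that

$$[X_G]_+=\big[X_G(I-AA^*)+D^*X^*XA^*+B^*QA^*\big]_+ . \tag{11}$$

By (7),

$$\Theta^*\Phi=D^*+\Theta^*\hat\Theta X\prec(d+\sigma_i)_{i\le r},$$

$$I-AA^*=D'D'^*-EX^*D'^*-D'XA^*\prec\big(3d(d+\sigma_i)\big)_{i\le r}.$$

Together with (10), these give $X_G(I-AA^*)\prec\big(3d(d+\sigma_i)^2/(1-\theta_i)\big)_{i\le r}$. Also $D^*X^*XA^*\prec(2d\sigma_i^2)_{i\le r}$ and $\|B^*QA^*\|_2\le4\|Q\|_2$. Since $\mathcal E(G,K)=\|[X_G]_+\|_2^2$, identity (11) gives (2). ∎

## D The convex program

We work in a setting that also covers Theorem 3.2. Let $\Omega\in\mathcal{RH}_\infty$ satisfy $\Omega^*\Omega=I$. Let $R\in\mathcal{RL}_\infty$ have $p$ columns and satisfy $[\Omega^*R]_+=0$. Call $X=R+\Omega Q$, with $Q\in\mathcal{RH}_\infty$, *admissible*. Then $\|X\|_2^2=\|R\|_2^2+\|Q\|_2^2$. Let $\gamma_0$ be the infimum of $\|X\|_\infty$ over admissible $X$.

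In the setting of Proposition 3.1 we have $\Omega=I$ and $b^{-2}=1+\gamma_0^2$. So Proposition 3.3 follows from the next two lemmas.

### D.1 Moment inequalities

**Lemma D.1.** *We have $\|R\|_4^4\le2\gamma_0^2\|R\|_2^2$. Every admissible $X$ satisfies $\|R\|_4^2\le2\|X\|_4^2$, $\|R\|_8\le8\|X\|_8$ and, pointwise,*

$$|X|_4^2\le|R|_4^2+2\|X\|_\infty|Q|_2. \tag{12}$$

*Proof.* Since $Q^*\Omega^*R$ is strictly anticausal, $H:=[R^*R]_+=[X^*R]_+$. Since $R^*R$ is Hermitian, $R^*R=H+H^*-H_0$. Therefore

$$\|R\|_4^4\le2\|H\|_2^2\le2\|X^*R\|_2^2,$$

and Hölder's inequality gives the first two claims.

Applied with $\Omega=I$, the second claim says that $\|[F]_-\|_4\le\sqrt2\|F\|_4$ for every $F\in\mathcal{RL}_\infty$. Hence $\|R\|_8^2\le3\|H\|_4\le3(1+\sqrt2)\|X\|_8\|R\|_8$, which gives the third claim.

Finally, $|X|_4^2=|X^*X|_2\le|X|_4|R|_4+\|X\|_\infty|Q|_2$. Using $2|X|_4|R|_4\le|X|_4^2+|R|_4^2$ gives (12). ∎

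### D.2 The cost of the robustness constraint

**Lemma D.2.** *For every $\gamma>\gamma_0$ there is an admissible $X$ with $\|X\|_\infty\le\gamma$ and $\|Q\|_2^2\le\|R\|_4^4/(\gamma^2-\gamma_0^2)$.*

*Proof.* Put $t=1/\gamma$. For $f\in\mathcal H_2$, let $\mathcal Af=Rf-\Omega[\Omega^*Rf]_+$. This is the component of $Rf$ orthogonal to $\Omega\mathcal H_2$, so $\|\mathcal Af\|_2$ is the distance from $Rf$ to $\Omega\mathcal H_2$. Hence $\|\mathcal A\|\le\gamma_0$ and $\|\mathcal A(z^{-1}f)\|_2\le\|\mathcal Af\|_2$. The form

$$q(f,g)=\langle f,g\rangle-t^2\langle\mathcal Af,\mathcal Ag\rangle$$

is therefore positive definite. Writing $q(f)=q(f,f)$, it satisfies $q(z^{-1}f)\ge q(f)$. Define, column by column,

$$F=(\mathrm{Id}-t^2\mathcal A^*\mathcal A)^{-1}I_p,\qquad\Xi=\mathcal AF.$$

The constant coefficient $F_0$ is symmetric and positive definite.

*Step 1: $F$ is rational.* We have $\mathrm{Id}-t^2\mathcal A^*\mathcal A=\mathcal T-t^2\Gamma^*\Gamma$. Here $\Gamma f=[\Omega^*Rf]_-$, and $\mathcal T$ is the Toeplitz operator with symbol $I-t^2R^*(I-\Omega\Omega^*)R\succeq(1-t^2\gamma_0^2)I$. The range of $\Gamma^*$ consists of rational functions, by Kronecker's theorem. The inverse of $\mathcal T$ preserves rationality, by spectral factorization of its symbol. So $F=\mathcal T^{-1}(I+t^2\Gamma^*\Gamma F)\in\mathcal{RH}_\infty$.

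*Step 2: a pointwise identity.* Let $H$ be a causal matrix polynomial. The columns of $\Xi H-\mathcal A(FH)$ lie in $\Omega\mathcal H_2$, so they are orthogonal to those of $\Xi$. Thus

$$\langle F,FH\rangle-t^2\langle\Xi,\Xi H\rangle=q(F,FH)=\langle I,FH\rangle.$$

This says that $[F^*F-t^2\Xi^*\Xi]_+=F_0$. The function in brackets is Hermitian, so

$$F^*F-t^2\Xi^*\Xi=F_0\quad\text{on the circle}. \tag{13}$$

*Step 3: $F$ is a unit.* It is invertible on the circle by (13), and at infinity because $F_0\succ0$. Suppose that $F(z_0)e=0$ with $1<|z_0|<\infty$ and $e\ne0$. Put $\lambda=1/z_0$. Then $f=Fe$ is nonzero and equals $(z^{-1}-\lambda)g$ for some $g\in\mathcal H_2$. Since $q(f,z^{-1}g)=\langle e,z^{-1}g\rangle=0$,

$$|\lambda|^2q(g)=q(z^{-1}g-f)=q(z^{-1}g)+q(f)>q(g).$$

This contradicts $|\lambda|<1$.

*Step 4: the bounds.* The matrix $X=\Xi F^{-1}=R-\Omega[\Omega^*RF]_+F^{-1}$ is admissible. By (13), $I-t^2X^*X=F^{-*}F_0F^{-1}$, so $\|X\|_\infty\le\gamma$. Integrating the trace, and keeping only the constant coefficient of $F_0^{1/2}F^{-1}$, gives

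$$p-t^2\|X\|_2^2\ge\operatorname{tr}F_0^{-1}\ge2p-\operatorname{tr}F_0 .$$

Since $\mathcal AI=R$ and $\mathcal A^*R=[R^*R]_+$, expanding the resolvent to second order gives

$$\operatorname{tr}F_0\le p+t^2\|R\|_2^2+\frac{t^4\|R\|_4^4}{1-t^2\gamma_0^2}.$$

Combining the last two displays bounds $\|Q\|_2^2=\|X\|_2^2-\|R\|_2^2$ as claimed. ∎

### D.3 Analysis of the controller

Fix $\iota\in\{0,1\}$. The case $\iota=1$, $\Omega=I$ is that of Section 3.3, and $\iota=0$ is used for Theorem 3.2. Let $k$ be the smaller dimension of $R$, and put

$$b=(\iota+\gamma_0^2)^{-1/2},\qquad\eta=\epsilon/b<1,\qquad\zeta=1-\eta,\qquad\bar\mu=\|R\|_4^4+\iota k\epsilon^4 .$$

Let $X=R+\Omega Q$ be produced by the two-case rule of Section 3.3, applied to the problem of minimizing $\|Q\|_2^2$ subject to $\iota+\|X\|_\infty^2\le\kappa^2$.

**Lemma D.3.** *There is a continuous $\sigma$ with $X\prec\sigma$ such that $\theta_i=\epsilon\sqrt{\iota+\sigma_i^2}<1$ and*

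$$\|Q\|_2^2+\int\sum_{i=1}^k\frac{\epsilon^2(\sigma_i+\iota\epsilon)^4}{(1-\theta_i)^2}\le\frac{C\epsilon^2\bar\mu}{\zeta^2}.$$

*Proof.* Suppose first that $\eta\le1/2$, and take $\sigma=s(X)$. Then $\theta_i\le3/4$ and $\kappa^2-b^{-2}\ge5/(16\epsilon^2)$. Lemma D.2 gives $\|Q\|_2^2\le7\epsilon^2\|R\|_4^4$. Then (12) gives $\|X\|_4^4\le C\|R\|_4^4$, and the claim follows.

Now let $\eta>1/2$, and let $X_j=R+\Omega Q_j$ be the solution at level $\kappa_j$. We have $\kappa_j\le2/\epsilon$ and $\kappa_j^2-b^{-2}\ge4^{-j}/\epsilon^2$. Lemma D.2 and (12) give

$$\|Q_j\|_2^2\le2\cdot4^j\epsilon^2\|R\|_4^4,\qquad\|X_j\|_4^4\le C4^j\|R\|_4^4 .$$

Since $8/\zeta\le3^n\le24/\zeta$, we also have

$$\sum_ja_j4^{-j}\le4\cdot3^{-n}\le\frac\zeta2,\qquad a_j\ge c\,3^j\zeta,\qquad a_n\ge\frac23,\qquad4^n\le\frac C{\zeta^2}.$$

In particular $\|Q\|_2^2\le\max_j\|Q_j\|_2^2\le C\epsilon^2\bar\mu/\zeta^2$.

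Take $\sigma=\sum_ja_js(X_j)$, so that $X\prec\sigma$ by (7). Regard vectors of singular values as scalar functions on the product of the circle and $\{1,\dots,k\}$, with counting measure on the second factor. Put

$$v^{(j)}=s(X_j)+\iota\epsilon,\qquad v=\sigma+\iota\epsilon,\qquad\theta^{(j)}=\epsilon\sqrt{\iota+s(X_j)^2}\le\eta+4^{-j}.$$

Then $\int(v^{(j)})^4\le C4^j\bar\mu$ and $\int v^4\le C4^n\bar\mu$. By convexity $\theta\le\sum_ja_j\theta^{(j)}$, so

$$1-\theta\ge\frac\zeta2+\sum_ja_j\big(\eta+4^{-j}-\theta^{(j)}\big). \tag{14}$$

Every summand is nonnegative. Thus $\theta<1$ and $\epsilon v\le2$.

Let $S_j=\{\theta^{(j)}>1/4\}$. On $S_j$, either $\iota\epsilon>1/8$ or $\epsilon s(X_j)>1/8$, so $\epsilon v^{(j)}>1/64$. By Markov's inequality, $S_j$ has measure at most $C4^j\epsilon^4\bar\mu$. Outside $S_j$, (14) gives $1-\theta\ge a_j/4$.

The space is covered by $S_0$, the sets $S_j\setminus S_{j-1}$ for $1\le j\le n$, and the complement of $S_n$. On these sets $1-\theta$ is at least $\zeta/2$, $c\,3^j\zeta$ and $1/6$, respectively. Therefore

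$$\int\frac{\epsilon^2v^4}{(1-\theta)^2}\le C\sum_{j=0}^n\frac{4^j\epsilon^2\bar\mu}{9^j\zeta^2}+C4^n\epsilon^2\bar\mu\le\frac{C\epsilon^2\bar\mu}{\zeta^2}.\qquad∎$$

## E Sub-optimality guarantees

### E.1 Proof of Theorem 3.1(a)

Combine Proposition 3.2, the bound $d\le\epsilon$, and Lemma D.3 with $\iota=1$ and $\Omega=I$. The second form of the bound follows because Proposition 3.3 gives $\mu+r\epsilon^4\le2b^{-2}J_\star(\hat G)^2$. ∎

### E.2 Proof of Theorem 3.1(b)

Let $K$ stabilize every plant in $\mathcal B(\hat G,\epsilon)$, since otherwise its worst-case excess cost is infinite. Let $\Phi,\Psi,X$ belong to $(\hat G,K)$.

*Step 1: $\|\Phi\|_\infty=\|\Psi\|_\infty\le1/\epsilon$.* Suppose not. Then $\|\Psi(z_0)\|>1/\epsilon$ at some nonreal $z_0$ on the circle. Interpolate the top singular vectors of $\Psi(z_0)$ entrywise by real multiples of stable all-pass functions, as in the proof of the small-gain theorem. This gives vectors $f,g\in\mathcal{RH}_\infty$ with $\|fg^{\mathsf T}\|_\infty<\epsilon$ such that $h=g^{\mathsf T}\Psi f$ has $|h|>1$ on a closed arc around $z_0$.

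For large $L$, the argument of $z^{-L}h$ varies by more than $2\pi$ along this arc. Both properties persist on a slightly dilated arc. So $1+\lambda z^{-L}h$ has a zero in $|z|>1$ for some $\lambda\in(0,1)$. This function equals $\det(I+\Psi\Delta)$ for $\Delta=\lambda z^{-L}fg^{\mathsf T}$.

We next make $\hat\Theta+\Delta$ left invertible. Write

$$\hat\Theta+\Delta=\begin{bmatrix}C_1\\C_2\end{bmatrix}(zI-A_1)^{-1}B_1+\begin{bmatrix}0\\D_1\end{bmatrix},$$

with $A_1$ stable and $D_1$ invertible. This matrix has full column rank on $|z|\ge1$ whenever $(C_1,A_1-B_1D_1^{-1}C_2)$ is observable. An arbitrarily small change of $(A_1,C_1)$ achieves observability. It preserves $\|\Delta\|_\infty<\epsilon$ and, by Hurwitz's theorem, the existence of a zero of $\det(I+\Psi\Delta)$ in $|z|>1$. Lemma B.1 then gives a plant in the ball that $K$ does not stabilize, a contradiction.

In particular $\epsilon\le b$. This proves that $\mathcal R=\infty$ when $\epsilon>b$.

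*Step 2: the term $\epsilon^2\mu$.* Let $S\in\mathcal{RH}_\infty$ be strictly proper, of size $p\times m$, with $\|S\|_\infty\le\epsilon/2$. Put

$$\Theta'=\hat\Theta-\Phi S,\qquad P'=\hat P+S\Psi.$$

By (9), $P'\Theta'=0$, $\Psi\Theta'=I$ and $P'\Phi=I$. So $\Theta'$ and $P'$ are coprime representations of a plant $G'$ that $K$ stabilizes. By Step 1, $\|\Phi S\|_\infty\le1/2$, and both representations have norm at most $3/2$. Lemma B.1 gives $\delta_\nu(G',\hat G)\le2\|S\|_\infty\le\epsilon$.

For $Q\in\mathcal{RH}_\infty$, the matrix $\Phi+\Theta'Q$ defines a controller that stabilizes $G'$ and has cost $m+\|(\Phi+\Theta'Q)P'\|_2^2$. Minimizing over real multiples of $Q$ gives

$$\sqrt{\mathcal E(G',K)}\ge\frac{|\langle\Phi P',\Theta'QP'\rangle|}{\|\Theta'QP'\|_2}\ge\frac49\,\frac{|\langle\Theta'^*\Phi P'P'^*,Q\rangle|}{\|Q\|_2}.$$

Here

$$\Theta'^*\Phi P'P'^*=(X-S^*\Phi^*\Phi)(I-SX-X^*S^*+S\Psi\Psi^*S^*).$$

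Take $S=z^{-L}S_0$ and $Q=z^{-L}Q_0$, where $S_0,Q_0$ are real Laurent polynomials and $\|S_0\|_\infty\le\epsilon/2$. These choices are allowed for large $L$. The only term of the product that carries the factor $z^{-L}$ is $-XSX$. By the Riemann–Lebesgue lemma, the inner product tends to $-\langle XS_0X,Q_0\rangle$ as $L\to\infty$. Taking the supremum over $Q_0$ gives

$$\sup_{G\in\mathcal B(\hat G,\epsilon)}\sqrt{\mathcal E(G,K)}\ge\tfrac49\|XS_0X\|_2.$$

Let $S_0$ run through the Fejér means of $\frac\epsilon2X^*(XX^*+\lambda I)^{-1/2}$, and then let $\lambda\downarrow0$. The right side tends to $\frac29\epsilon\|X\|_4^2$. By Lemma D.1 this is at least $\frac19\epsilon\|R\|_4^2$. Thus, for every center and every radius in $(0,1)$,

$$\mathcal R(\hat G,\epsilon)\ge\epsilon^2\mu(\hat G)/81. \tag{15}$$

*Step 3: the term $r\epsilon^6$.* For any plant, the lower block $P_u^*+\Theta_uR$ of the optimal $\Phi$ is causal, and $P_u^*$ is strictly anticausal. So $P_u^*=-[\Theta_uR]_-$. The two off-diagonal blocks of a unitary matrix have equal Frobenius norms. Hence

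$$\|\Theta_y\|_2=\|P_u\|_2\le\|R\|_2\le(r\mu(G))^{1/4}. \tag{16}$$

Let $I_{p\times m}$ be the rectangular identity matrix, and let $G_1$ be the plant of Step 2 with $S=\frac\epsilon4z^{-1}I_{p\times m}$. Lemma B.1 gives $\delta_\nu(G_1,\hat G)\le\epsilon/3$ and

$$\epsilon\sqrt r/5\le\|\hat P\Theta_1\|_2\le\|\Theta_{1,y}\|_2+\|\hat P_u\|_2.$$

By (16), one of $\hat G$ and $G_1$ has $\mu\ge r\epsilon^4/10^4$. The ball of radius $\epsilon/2$ around that plant lies in $\mathcal B(\hat G,\epsilon)$. Applying (15) to this smaller ball gives $\mathcal R(\hat G,\epsilon)\ge c\,r\epsilon^6$. ∎

### E.3 Proof of Theorem 3.1(c)

For the scalar plant $gz^{-1}$, the controller $K=0$ has $X=gz$, which is strictly anticausal. So $R=gz$ and $\mu=g^4$. Since $\|R+Q\|_\infty\ge\|R\|_2=g$ for all $Q$, the optimal margin is $(1+g^2)^{-1/2}$.

Let $b=1/\sqrt2$, $\zeta=1-\epsilon/b$ and $g=1/(2\zeta)\ge1$. Then

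$$\delta_\nu(gz^{-1},z^{-1})=\frac{b(g-1)}{\sqrt{1+g^2}}\le b(1-2\zeta)=\epsilon-b\zeta.$$

So $\mathcal B(gz^{-1},b\zeta)\subset\mathcal B(z^{-1},\epsilon)$, and (15) gives $\mathcal R(z^{-1},\epsilon)\ge b^2\zeta^2g^4/81=c\,\zeta^{-2}$. ∎

### E.4 Proof of Corollary 3.1

Write $b_\star=b(G_\star)$. Exchanging the roles of the two plants in (3), with $q=\infty$, gives

$$b(\hat G)\ge b_\star-\epsilon\ge\tfrac23b_\star\ge2\epsilon. \tag{17}$$

Apply Proposition 3.3 to $G_\star$ with $\kappa=3/(2b_\star)$. It gives a controller $K'$ with $J(G_\star,K')^2\le3J_\star(G_\star)^2$ and $\epsilon\|\Pi(G_\star,K')\|_\infty\le1/2$. By (3) with $q=2$,

$$J_\star(\hat G)^2\le J(\hat G,K')^2\le12J_\star(G_\star)^2.$$

Now apply Theorem 3.1(a). ∎

### E.5 Proof of Corollary 3.2

If $\epsilon\ge1/6$, take $K=0$. Its cost is $m+p+\|G_\star\|_2^2$, and $J_\star^2\ge m+p$. So its relative excess cost is at most $\|G_\star\|_\infty^2\le36\epsilon^2\|G_\star\|_\infty^2$.

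If $\epsilon<1/6$, put $\lambda^2=\max\{1,6\epsilon(\|\hat G\|_\infty+\epsilon)\}$. Then

$$\frac{\epsilon/\lambda}{b(G_\star/\lambda)}\le\frac\epsilon\lambda+\frac{\epsilon\|G_\star\|_\infty}{\lambda^2}\le\frac13 .$$

So Corollary 3.1 applies to the model $\hat G/\lambda$ with error $\epsilon/\lambda$. Let $K'$ be its controller, and put $K=K'/\lambda$. If $\lambda=1$, the claim is immediate. Otherwise, note that the rescaling leaves $Y$ and $Z$ unchanged and multiplies $U$ and $W$ by $\lambda^{\pm1}$. Hence

$$J(G_\star,K)^2\le\lambda^2J(G_\star/\lambda,K')^2\le C\lambda^2J_\star(G_\star/\lambda)^2\le C\lambda^4J_\star(G_\star)^2 .$$

Since $\lambda^4\le36\epsilon^2(1+\|G_\star\|_\infty)^2$ in this case, the upper bound follows.

For the converse, let $g=(1+\|\hat G\|_\infty^2)^{1/2}=\|\Pi(\hat G,0)\|_\infty$, and let $G\in\mathcal B(\hat G,\epsilon/(2g^2))$. Proposition 3.2 with $K=0$ shows that $G$ is stable and that $\|\Theta_u^{-1}\|_\infty=\|\Pi(G,0)\|_\infty\le2g$. Since $G-\hat G=\hat P_y^{-1}(\hat P\Theta)\Theta_u^{-1}$ and $\|\hat P_y^{-1}\|_\infty=g$, we get $\|G-\hat G\|_\infty\le\epsilon$. Now apply (15). By (16), $\mu(\hat G)=0$ forces $\hat G=0$. ∎

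### E.6 Proof of Theorem 3.2

Let $\Omega$ be the normalized right coprime representation of the nominal plant, and let $R$ be the solution of $\hat P\Phi=I$ of least $\mathcal H_2$ norm. Then $[\Omega^*R]_+=0$, and the solutions of $\hat P\Phi=I$ are exactly the admissible matrices of Appendix D. Take $\Phi=R+\Omega Q$ and $\sigma$ from Lemma D.3 with $\iota=0$, and let $K=\Phi_u\Phi_y^{-1}$.

Let $P=\hat P+\Delta$. Since $\epsilon\|\Phi\|_\infty<1$, the controller stabilizes the true system, with response $\Phi'=\Phi(I+\Delta\Phi)^{-1}$. The Neumann series and (7) give

$$\Phi'-\Phi\prec\big(\epsilon\sigma_i^2/(1-\epsilon\sigma_i)\big)_i.$$

Let $H$ be the difference between $\Phi'$ and the optimal response for $P$. Then $PH=0$, and optimality gives $\mathcal E(P,K)=\|H\|_2^2=\langle\Phi',H\rangle$. The stable matrix $H-R\hat PH$ is annihilated by $\hat P$, so it is orthogonal to $R$. Hence

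$$\langle R,H\rangle=\langle R^*R,\hat PH\rangle=-\langle R^*R,\Delta H\rangle\le\epsilon\|R\|_4^2\|H\|_2 .$$

Writing $\Phi'=(\Phi'-\Phi)+\Omega Q+R$, we obtain

$$\|H\|_2\le\|\Phi'-\Phi\|_2+\|Q\|_2+\epsilon\|R\|_4^2.$$

Lemma D.3 gives $\|H\|_2^2\le C\epsilon^2\|R\|_4^4/(1-\epsilon/b)^2$, and Lemma D.1 gives $\|R\|_4^4\le2b^{-2}J_\star(\hat P)^2$. ∎

## F Non-asymptotic identification and end-to-end bounds

### F.1 A frequency-averaged guarantee

The following refinement removes the factor $\log T$ from the leading term of (6).

**Lemma F.1.** *If $\epsilon\le b/19$, where $b=b(\hat G)$, then every $G\in\mathcal B(\hat G,\epsilon)$ satisfies*

$$\mathcal E(G,K_\epsilon)\le Cr\Big(b^{-4}\big({\textstyle\int}d^4\big)^{1/2}+b^{-8}\epsilon^6\Big).$$

*Proof.* Use (2) with $\sigma=s(X)$, so that $\theta_i\le3/4$, and then use (12). This gives

$$\mathcal E(G,K_\epsilon)\le C\Big(\|Q\|_2^2+\int d^2|R|_4^4+r\epsilon^6\Big).$$

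By Lemma D.1, $\|R\|_8^8\le Crb^{-8}$. Since $|R|_4^8\le r|R|_8^8$, the Cauchy–Schwarz inequality bounds the middle term by $Crb^{-4}(\int d^4)^{1/2}$. It remains to show that the infimum in (4) is at most $C\epsilon^6\|R\|_8^8$.

Truncate the singular values of $R$ at $1/(10\epsilon)$. Let $R_1$ be a Fejér mean of the truncated function, and put $R_2=R-R_1$. Then $\|R_1\|_\infty\le1/(10\epsilon)$. As the order of the mean grows, $\|R_2\|_2^2$ tends to a limit that is at most $(10\epsilon)^6\|R\|_8^8$.

The $\|\cdot\|_\infty$-distance from $[R_2]_-$ to $\mathcal{RH}_\infty$ is at most $1/b+1/(10\epsilon)\le1/(5\epsilon)$. Apply Lemma D.2 to $[R_2]_-$ with $\gamma=2/(5\epsilon)$, and use the first inequality of Lemma D.1. We obtain $Q_2\in\mathcal{RH}_\infty$ with

$$\|[R_2]_-+Q_2\|_\infty\le\frac2{5\epsilon},\qquad\|Q_2\|_2\le\|R_2\|_2.$$

The matrix $X'=R_1+[R_2]_-+Q_2=R+(Q_2-[R_2]_+)$ has $\|X'\|_\infty\le1/(2\epsilon)$. So it is feasible for $\kappa=3/(4\epsilon)$, and its objective is at most $4\|R_2\|_2^2$. ∎

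### F.2 Proof of Theorem 4.1

The loop equations give

$$o=F\xi+\Pi(G_\star,K_0)\begin{bmatrix}v\\-w\end{bmatrix},\qquad F=\Theta_\star(\Psi_0\Theta_\star)^{-1}.$$

We have $F\Psi_0=I-\Pi(G_\star,K_0)$ and $\Psi_0\Psi_0^*=I$, so (9) shows that $\|F\|_\infty\le\kappa_0$. Thus $o$ is the image of a standard Gaussian vector under a linear map of norm at most $\sqrt2\kappa_0$. Also $\mathbb E\hat F_k=F_k$. The hypothesis on $\epsilon$ implies $N\ge400T(m+p+\log(T/\delta))$.

*Estimation error.* Put $H=\sum_{k=1}^T(\hat F_k-F_k)z^{-k}$. Fix $z$ on the circle and complex unit vectors $e,f$. Then $e^*H(z)f$ is the centered version of the Gaussian quadratic form

$$\frac1{N-T}\sum_t\sum_{k=1}^Tz^{-k}(e^*o_{t+k})(\xi_t^{\mathsf T}f).$$

The banded matrix with entries $z^{-k}$ in positions $(t,t+k)$ has spectral norm at most $T$ and Frobenius norm at most $\sqrt{NT}$. So the matrix $M$ of the form satisfies $\|M\|\le C\kappa_0T/N$ and $|M|_2\le C\kappa_0\sqrt{T/N}$.

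By the Hanson–Wright inequality (Rudelson and Vershynin, 2013), such a form deviates from its mean by more than $C(|M|_2\sqrt\ell+\|M\|\ell)$ with probability at most $4e^{-\ell}$. Take a union bound over $1/4$-nets for $e$ and $f$, which contain at most $e^{C(m+p)}$ pairs. For every $x\ge0$, with probability at least $1-e^{-x}$,

$$\|H(z)\|\le C\kappa_0\left(\sqrt{\frac{T(m+p+x)}N}+\frac{T(m+p+x)}N\right). \tag{18}$$

By (8) and a union bound over $7T$ frequencies, $\|\hat F-F\|_\infty\le\epsilon$ with probability at least $1-\delta/2$.

Next let $q=\max\{4,\log(2/\delta)\}$. Integrating (18) gives $(\mathbb E\|H(z)\|^q)^{1/q}\le C\kappa_0\sqrt{T(m+p+q)/N}$ for each $z$. By Jensen's and Markov's inequalities, with probability at least $1-\delta/2$,

$$\Big(\int\|H(z)\|^4\Big)^{1/2}\le\frac{C\kappa_0^2T(m+p+q)}N. \tag{19}$$

*Control performance.* Suppose that both events occur. Then $\Psi_0\hat F=I+\Psi_0(\hat F-F)$ is a unit, so $\hat F$ is left invertible. Apply Lemma B.1, centered at $G_\star$, to

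$$\hat F\Psi_0\Theta_\star=\Theta_\star+(\hat F-F)\Psi_0\Theta_\star.$$

It gives $\delta_\nu(G_\star,\hat G)\le\epsilon$ and $d(z)\le\|H(z)\|+\tau$. Corollary 3.1 gives stability and the relative bound. By (17), $b(\hat G)\ge\frac{19}{20}b_\star\ge19\epsilon$. Lemma F.1 and (19) now give (6). ∎

### F.3 Proof of Theorem 4.2(a)

Take $\kappa_0=\sqrt2$, $\tau=0$ and $\delta=0.1$, and note that $b_\star\ge1/\sqrt2$. The condition on $N$ ensures both $\epsilon\le b_\star/20$ and $\epsilon^6\le CT(m+p)/N$. Since $r(m+p)\le2mp$, the claim follows from (6). ∎

## G Proof of Theorem 4.2(b)

Let $0<g\le1/2$ be a small absolute constant, to be fixed below. Write $E=I_{p\times m}$, and put

$$G_0=\frac g4(z^{-1}+z^{-T})E,\qquad\epsilon=600\sqrt{\frac{T(m+p)}N}.$$

We take the constant in the condition on $N$ large enough that $\epsilon\le g^3$. Let $\mathcal S$ be the set of plants $G_0+D$, where $D=\sum_{k=1}^{T-1}D_kz^{-k}$ and $\|D\|_\infty\le\epsilon$. These plants have norm at most $g$, so $\mathcal S\subset\mathcal F_T$. Call $K$ *good* for $G$ if $\mathcal E(G,K)\le g^8r\epsilon^2$.

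**Lemma G.1.** *If $K$ is good for both $G,G'\in\mathcal S$, then $\|G'-G\|_2^2\le Cg^2r\epsilon^2$, where $C$ does not depend on $g$.*

*Proof.* For a stable plant, $U=K(I-GK)^{-1}$ ranges over $\mathcal{RH}_\infty$, and

$$\Pi=\left(\begin{bmatrix}I\\0\end{bmatrix}+\begin{bmatrix}G\\I\end{bmatrix}U\right)\begin{bmatrix}I&-G\end{bmatrix}.$$

Since $\langle U,G^*\rangle=0$, the cost equals a constant plus $2\langle U,G^*GG^*\rangle+\langle U,\mathcal H_GU\rangle$, where $\mathcal H_GU=(I+G^*G)U(I+GG^*)$. The quadratic part lies between $\|U\|_2^2$ and $4\|U\|_2^2$. Put $\nabla=[\mathcal H_GU+G^*GG^*]_+$. For a good controller it follows that

$$\|\nabla\|_2\le2\sqrt{\mathcal E}\le2g^4\sqrt r\,\epsilon,\qquad\|U\|_2\le\|G^*GG^*\|_2+\sqrt{\mathcal E}\le2g^3\sqrt r .$$

The same bounds hold for the quantities $\nabla'$ and $U'$ of $G'$.

Put $\Delta=G'-G$, so that $U'-U=U\Delta U'$. The test function $\Upsilon=z^{1-T}\Delta^*$ is causal, with $\|\Upsilon\|_\infty\le2\epsilon$ and $\|\Upsilon\|_2\le2\epsilon\sqrt r$. Therefore

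$$|\langle\nabla'-\nabla,\Upsilon\rangle|\le Cg^4r\epsilon^2,$$

$$|\langle\mathcal H_{G'}(U\Delta U'),\Upsilon\rangle|\le C\epsilon^2\|U\|_2\|U'\|_2\le Cg^6r\epsilon^2,$$

$$|\langle(\mathcal H_{G'}-\mathcal H_G)U,\Upsilon\rangle|\le Cg\epsilon\|U\|_2\|\Upsilon\|_2\le Cg^4r\epsilon^2 .$$

The remaining part of $\nabla'-\nabla$ comes from

$$G'^*G'G'^*-G^*GG^*=\Delta^*G'G'^*+G^*\Delta G'^*+G^*G\Delta^*.$$

Replacing $G$ and $G'$ by $G_0$ on the right changes the pairing with $\Upsilon$ by at most $Cgr\epsilon^3\le Cg^4r\epsilon^2$. Hence

$$\langle\Delta^*G_0G_0^*+G_0^*\Delta G_0^*+G_0^*G_0\Delta^*,\Upsilon\rangle\le Cg^4r\epsilon^2. \tag{20}$$

We now bound the left side from below. Let $\Delta_{11}$ be the leading $r\times r$ block of $\Delta$. We have $|z^{-1}+z^{-T}|^2=z^{1-T}+2+z^{T-1}$, and $(2+z^{T-1})\Delta^*$ is strictly anticausal. One of $EE^{\mathsf T}$ and $E^{\mathsf T}E$ is an identity matrix. So the first and third terms of (20) together contribute exactly

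$$\frac{g^2}{16}\big(\|\Delta\|_2^2+\|\Delta_{11}\|_2^2\big).$$

In the middle term, $(z+z^T)^2=z^2+2z^{T+1}+z^{2T}$, and $(2z^{T+1}+z^{2T})\Delta$ is strictly anticausal. So this term contributes at most $\frac{g^2}{16}\|\Delta_{11}\|_2^2$ in absolute value. The left side of (20) is thus at least $\frac{g^2}{16}\|\Delta\|_2^2$. ∎

*The prior.* Give the $n=(T-1)mp$ entries of $D$ independent $\mathcal N(0,1/N)$ distributions. For each $z$ on the circle, $\mathbb E\|D(z)\|\le3\sqrt{T(m+p)/N}$. So the symmetric convex event $\{\|D(z)\|\le\epsilon/2\}$ has probability at least $0.99$.

The Gaussian correlation inequality (Royen, 2014) states that, for a centered Gaussian measure, an intersection of symmetric convex sets has measure at least the product of their measures. With (8), it gives

$$\Pr(G\in\mathcal S)\ge0.99^{7T}\ge e^{-n}.$$

*The posterior.* Condition on the observations, the learner's randomness and the noise $w$. Then $u$ is known, and

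$$y_t-(G_0u)_t=\sum_kD_ku_{t-k}+v_t .$$

The posterior of $D$ is therefore Gaussian, even for adaptive inputs. Its precision matrix is $NI+V$, where $V\succeq0$ and $\operatorname{tr}V\le p(T-1)\sum_{t<N}\|u_t\|^2$.

Let $\mathcal O$ be the event $\sum_{t<N}\|u_t\|^2\le8mN$. On $\mathcal O$ we have $\operatorname{tr}V\le8nN$. By the arithmetic–geometric mean inequality, the posterior density is then at most $(9N/2\pi)^{n/2}$.

By Lemma G.1, the plants in $\mathcal S$ for which the returned controller is good lie in a Euclidean ball of radius $\rho$, where $\rho^2\le Cg^2r\epsilon^2\le Cg^2n/N$. This ball has volume at most $(2\pi e\rho^2/n)^{n/2}$. Consequently

$$\Pr(K\text{ is good and }\mathcal O\text{ occurs}\mid G\in\mathcal S)\le e^n\left(\frac{9eN\rho^2}n\right)^{n/2}\le(Cg)^n\le\frac14,$$

once $g$ is fixed small enough.

*Conclusion.* For each $G\in\mathcal S$ we have $\mathbb E\sum_{t<N}\|u_t\|^2\le2mN$, because $w_t$ is independent of $\bar u_t$. So $\mathcal O$ fails with probability at most $1/4$. Hence there is a $G\in\mathcal S$ for which $K$ is good with probability at most $1/2$. Since $r(m+p)\ge mp$, we have $g^8r\epsilon^2\ge c\,Tmp/N$, which proves Theorem 4.2(b). ∎
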